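\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bmlV}{\bigwedge^{m-\ell} V}
\newcommand{\Oalm}{\Omega_\alpha(\ell,m)}
\newcommand{\Calm}{C_\alpha(\ell,m)}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Minimum Schubert Codewords from One Hyperplane]{Minimum Schubert Codewords from One Well-Chosen Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that, for every $q$ and every $\alpha$, the minimum weight codewords of the Schubert code $\Calm$ are those indexed by Schubert decomposable elements. This was conjectured by Ghorpade and Singh and first proved by Khaneja and Singh. The proof consists of one double count and one induction, and it yields the minimum distance along the way. The same count also gives the second minimum weight of Grassmann codes and the codewords attaining it.
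\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $m$ over the finite field $\Fq$, and let $1\le\ell\le m$. Evaluating the linear forms in the Pl\"ucker coordinates at the points of the Grassmannian $G(\ell,V)$ produces the Grassmann code $C(\ell,m)$. Its study began in the binary case with Ryan and Ryan \cite{Ryan,RR}. Nogin \cite{Nogin} showed for all $q$ that its minimum distance is $q^{\ell(m-\ell)}$, and that this weight is attained exactly by the decomposable elements of $\bmlV$.

Evaluating only at the points of a Schubert variety $\Oalm$ produces the Schubert code $\Calm$ of Ghorpade and Lachaud \cite{GL}. They conjectured that
$$
d(\Calm)=q^{\delta(\alpha)},\quad\text{where}\quad \delta(\alpha)=\sum_{i=1}^{\ell}(\alpha_i-i).
$$
Chen \cite{Chen} and Guerra and Vincenti \cite{GV} proved this for $\ell=2$, and Xiang \cite{Xiang} proved it in general. Ghorpade and Singh \cite{GS} gave a second proof, and conjectured that the minimum weight codewords are those indexed by Schubert decomposable elements \cite[Conj.~5.6]{GS}. They verified this for $\ell=2$ and for completely non-consecutive $\alpha$. Datta, Dutta and Johnsen \cite{DDJ} proved it when $q$ is large in terms of $\ell$, and Khaneja and Singh \cite{KS} then proved it without restriction.

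The proof in \cite{KS} attaches an auxiliary subspace $E$ to a codeword. It uses two lemmas of Xiang about $E$, the case analysis of equality in the minimum distance proof of \cite{GS}, Nogin's theorem, and the results of \cite{GS} on decomposable codewords. Its induction has two branches, according to the codimension of $E$.

In this paper, we prove the theorem by elementary linear algebra, using none of these results. Assume that $\alpha_\ell=m$, and let $r$ be the length of the last run of consecutive entries of $\alpha$. Suitable hyperplanes $H$ of $V$ cut out Schubert subvarieties of codimension $r$ in $\Oalm$, and a double count shows that the weight of a codeword is at least $q^r$ times its weight on such a subvariety. The key observation is that $H$ can always be chosen to make this inequality \emph{strict}. By induction, a codeword of weight at most $q^{\delta(\alpha)}$ must then vanish on the subvariety, and so it has the equation of $H$ as an exterior factor. Thus no equality case has to be analysed.

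Two ingredients come from earlier work. Splitting $\Oalm$ along a hyperplane, with the two smaller Schubert varieties used below, is the approach of \cite{DDJ}, where it also gives a proof of the minimum distance formula; see \cite{DD} for the Grassmannian. Our double count is a variant of the fibre count of Xiang, in the form given in \cite[Lemma~3.3]{GS}, and the exchange of a basis vector in Lemma~\ref{lem:strict} is similar to the one in \cite[Lemma~3.1]{GS}. What we add is the choice of $H$ from the codeword, and the resulting induction.

Datta and Dutta \cite{DD} found the second minimum weight of $C(\ell,m)$, and Khaneja and Singh \cite{KS} classified the codewords of that weight. Both results follow quickly from the same count.

Section~2 fixes notation and computes the weight of a Schubert decomposable element. Section~3 proves the main result, Theorem~\ref{thm:main}. Section~4, which is not needed for it, contains the application to Grassmann codes.

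\section{Preliminaries}

After identifying $\bigwedge^mV$ with $\Fq$, we regard $f\in\bmlV$ as the alternating $\ell$-form
$$
f(x_1,\dots,x_\ell)=f\wedge x_1\wedge\dots\wedge x_\ell
$$
on $V$. Every alternating $\ell$-form arises from a unique $f$. The annihilator of $f$ is $V_f=\{x\in V: f\wedge x=0\}$; for a form $g$ on a subspace $H$ we write $H_g$ in the same way.

Recall that $f$ is \emph{decomposable} if it is a nonzero exterior product of $m-\ell$ vectors. Completing these vectors to a basis and passing to the dual basis, one sees that the decomposable elements are the forms
$$
\lambda_1\wedge\dots\wedge\lambda_\ell:(x_1,\dots,x_\ell)\longmapsto\det\big(\lambda_i(x_j)\big),
$$
with $\lambda_1,\dots,\lambda_\ell\in V^*$ linearly independent. For such a form, $V_f=\bigcap_i\ker\lambda_i$, and $f$ is the pull-back of a nonzero $\ell$-form on the $\ell$-dimensional space $V/V_f$. If $\ell\in\{1,m-1,m\}$, every nonzero form is decomposable.

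Fix subspaces $0=A_0\subset A_1\subset\dots\subset A_\ell\subseteq V$ of dimensions $\alpha_i=\dim A_i$, where $1\le\alpha_1<\dots<\alpha_\ell\le m$. The associated Schubert variety is
$$
\Oalm=\{L\in G(\ell,V):\dim(L\cap A_i)\ge i\text{ for }1\le i\le\ell\}.
$$
Equivalently, $L\in\Oalm$ if and only if $L$ has a basis $x_1,\dots,x_\ell$ with $x_i\in A_i$. Fix an ordered basis of each $L\in\Oalm$, and let $f(L)$ be the value of $f$ on it. The Schubert code $\Calm$ consists of the words $c_f=(f(L))_{L\in\Oalm}$. The weight of $c_f$ is the cardinality of its support
$$
W(f)=\{L\in\Oalm:f(L)\ne0\}.
$$
The Grassmann code is the case $\alpha=(m-\ell+1,\dots,m)$.

Divide $\alpha$ into maximal blocks of consecutive integers. Let $p_1<\dots<p_u<p_{u+1}=\ell$ be the indices at which the blocks end, and put $p_0=0$ and $P=\{p_1,\dots,p_{u+1}\}$. If $\alpha_{i+1}=\alpha_i+1$, then $\dim(L\cap A_{i+1})\ge i+1$ implies $\dim(L\cap A_i)\ge i$. So the conditions with $i\in P$ suffice to define $\Oalm$.

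\begin{definition}[{\cite[Def.~2.1]{GS}}]
A decomposable $f\in\bmlV$ is \emph{Schubert decomposable} if
$$
\dim(V_f\cap A_p)=\alpha_p-p\quad\text{for all }p\in P.
$$
\end{definition}

The condition for $p=\ell$ is not listed in \cite{GS}. It is automatic when $A_\ell=V$. If it fails, then $\dim(V_f\cap A_\ell)>\alpha_\ell-\ell$, so $V_f$ meets every $L\in\Oalm$ nontrivially and $c_f=0$. Including it therefore only excludes the zero codeword.

The next lemma is the easy half of the classification. It is due to Ghorpade and Singh \cite{GS}, and we include a proof.

\begin{lemma}\label{lem:easy}
If $f$ is Schubert decomposable, then $\wt(c_f)=q^{\delta(\alpha)}$.
\end{lemma}

\begin{proof}
Let $\pi:V\to V/V_f$ be the projection. We have $f(L)\ne0$ exactly when $L$ is a complement of $V_f$, that is, the image of a unique linear section $s$ of $\pi$. For $p\in P$ we have $\dim\pi(A_p)=p$, so $\dim(L\cap A_p)\ge p$ if and only if $s(\pi(A_p))\subseteq A_p$. Choose a basis $b_1,\dots,b_\ell$ of $V/V_f$ such that $b_1,\dots,b_p$ span $\pi(A_p)$ for each $p\in P$. Then $L\in\Oalm$ if and only if, for each $i$, the vector $s(b_i)$ lies in $A_p$, where $p$ ends the block containing $i$. This leaves $|V_f\cap A_p|=q^{\alpha_p-p}=q^{\alpha_i-i}$ choices for $s(b_i)$, independently for each $i$.
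\end{proof}

\section{The Minimum Weight Codewords of $\Calm$}

Until the statement of Theorem~\ref{thm:main}, assume that $A_\ell=V$ and $1<\ell<m$. Put
$$
k=p_u,\qquad r=\ell-k,\qquad A=A_k.
$$
Then $r\ge1$, $\alpha_i=m-\ell+i$ for $i>k$, and $\dim A<m-r$. Call a subspace $X\subseteq V$ \emph{admissible} if $\dim(X\cap A_i)\ge i$ for $1\le i\le k$. Equivalently, $X$ contains linearly independent vectors $x_1,\dots,x_k$ with $x_i\in A_i$. Thus $\Oalm$ is the set of admissible subspaces of dimension $\ell$.

For a hyperplane $H\supseteq A$ of $V$, let $\Omega'_H$ and $\Omega''_H$ be the sets of admissible subspaces of $H$ of dimensions $\ell-1$ and $\ell$, respectively. They are Schubert varieties in Grassmannians of $H$, with dimension sequences
$$
\alpha'=(\alpha_1,\dots,\alpha_{\ell-1}),\qquad
\alpha''=(\alpha_1,\dots,\alpha_k,\alpha_{k+1}-1,\dots,\alpha_\ell-1).
$$
Indeed, extend $A_1\subset\dots\subset A_k$ in any way to a flag in $H$ with these dimensions; the conditions with $i>k$ then hold automatically. Note that
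$$
\delta(\alpha')=\delta(\alpha)-(m-\ell),\qquad \delta(\alpha'')=\delta(\alpha)-r.
$$
Every $\ell$-dimensional subspace of $V$ containing some $N\in\Omega'_H$ lies in $\Oalm$. Every $L\in\Oalm\setminus\Omega''_H$ contains exactly one member of $\Omega'_H$, namely $L\cap H$.

Given $f$ and an $(\ell-1)$-dimensional subspace $N$ with a chosen basis $x_1,\dots,x_{\ell-1}$, write $f(N,\cdot)$ for the linear form $x\mapsto f(x_1,\dots,x_{\ell-1},x)$. It vanishes on $N$. Put
$$
W_H=W(f)\cap\Omega''_H,\qquad Z_H=\{N\in\Omega'_H:\ker f(N,\cdot)=H\},
$$
and for $M\in W_H$ let $\nu(M)$ be the number of admissible hyperplanes of $M$.

\begin{lemma}\label{lem:count}
For every $f\in\bmlV$ and every hyperplane $H\supseteq A$,
\begin{equation}\label{eq:count}
|W(f)|=|W_H|+(q-1)\sum_{M\in W_H}\nu(M)+q^{m-\ell}\,|Z_H|.
\end{equation}
\end{lemma}

\begin{proof}
For $N\in\Omega'_H$, let $a(N)$ and $b(N)$ be the numbers of members of $W_H$ and of $W(f)\setminus W_H$, respectively, that contain $N$. The $\ell$-dimensional subspaces containing $N$ are the points of the projective space $\mathbb{P}(V/N)$ of dimension $m-\ell$, on which $f$ is given by the linear form $f(N,\cdot)$. Hence
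$$
\big(a(N),b(N)\big)=
\begin{cases}
\big(q^{m-\ell-1},\;q^{m-\ell}-q^{m-\ell-1}\big)&\text{if $f(N,\cdot)$ is nonzero on $H$},\\
\big(0,\;q^{m-\ell}\big)&\text{if }N\in Z_H,\\
(0,\;0)&\text{if }f(N,\cdot)=0.
\end{cases}
$$
So $b(N)-(q-1)a(N)$ equals $q^{m-\ell}$ on $Z_H$ and $0$ elsewhere. Now sum over $N\in\Omega'_H$, using $\sum_N b(N)=|W(f)|-|W_H|$ and $\sum_N a(N)=\sum_{M\in W_H}\nu(M)$.
\end{proof}

\begin{lemma}\label{lem:strict}
If $c_f\ne0$, there is a hyperplane $H\supseteq A$ such that
$$
|W(f)|>q^r\,|W_H|.
$$
\end{lemma}

\begin{proof}
First let $H\supseteq A$ be arbitrary. Each $M\in W_H$ contains an admissible subspace of dimension $k$, and the $(q^r-1)/(q-1)$ hyperplanes of $M$ containing this subspace are admissible. Hence $(q-1)\nu(M)\ge q^r-1$, and \eqref{eq:count} gives $|W(f)|\ge q^r|W_H|$. The inequality is strict if $Z_H\ne\emptyset$, or if $(q-1)\nu(M)>q^r-1$ for some $M\in W_H$.

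Choose $x_i\in A_i$ with $f(x_1,\dots,x_\ell)\ne0$. The subspace $N=\langle x_1,\dots,x_{\ell-1}\rangle$ is admissible, and the linear form $\mu=f(N,\cdot)$ is nonzero.

If $\mu$ vanishes on $A$, take $H=\ker\mu$. Then $N\in Z_H$.

Otherwise $k\ge1$, and there is $y\in A$ with $\mu(y)\ne0$. Take any hyperplane $H\supseteq A+N$; one exists because $\dim(A+N)\le\dim A+r-1<m$. Then $M=N\oplus\langle y\rangle$ lies in $W_H$. Besides the hyperplanes containing $\langle x_1,\dots,x_k\rangle$, it has the admissible hyperplane obtained from $N$ by replacing the basis vector $x_k$ with $y$. Hence $(q-1)\nu(M)>q^r-1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q$, $\ell$, $m$ and $\alpha$ be arbitrary. Every nonzero codeword $c\in\Calm$ has weight at least $q^{\delta(\alpha)}$. Equality holds if and only if $c=c_h$ for some Schubert decomposable $h\in\bmlV$.
\end{theorem}

\begin{proof}
We use induction on $m$. By Lemma~\ref{lem:easy}, it suffices to show that if
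$$
0<\wt(c_f)\le q^{\delta(\alpha)},
$$
then $c_f=c_h$ for a Schubert decomposable $h$.

If $A_\ell\ne V$, apply the induction hypothesis to the restriction of $f$ to $A_\ell$, and extend the $\ell$ linear factors of the resulting form to $V$. This changes neither the codeword nor the intersections of the annihilator with the $A_p$. If $A_\ell=V$ and $\ell\in\{1,m\}$, then $u=0$ and $f$ itself is Schubert decomposable; this covers $m=1$. So assume that $A_\ell=V$ and $1<\ell<m$.

Take $H$ as in Lemma~\ref{lem:strict}. Then $|W_H|<q^{\delta(\alpha)-r}=q^{\delta(\alpha'')}$. But $W_H$ is the support of the codeword of $C_{\alpha''}(\ell,m-1)$ given by $f|_H$. By induction this codeword is zero, that is, $f$ vanishes on $\Omega''_H$.

Fix $e\in V\setminus H$ and let $g$ be the $(\ell-1)$-form $f(\cdot,\dots,\cdot,e)$ on $H$. The members of $\Oalm\setminus\Omega''_H$ are the subspaces $N\oplus\langle e+y\rangle$, where $N\in\Omega'_H$ and $y\in H$ runs over the $q^{m-\ell}$ classes modulo $N$; each occurs once. We have $f(N,y)=0$, because either $y\in N$ or $N\oplus\langle y\rangle\in\Omega''_H$. Therefore
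\begin{equation}\label{eq:factor}
f(N,e+y)=g(N)\qquad(N\in\Omega'_H,\ y\in H).
\end{equation}
It follows that the codeword $c_g\in C_{\alpha'}(\ell-1,m-1)$ satisfies $\wt(c_f)=q^{m-\ell}\wt(c_g)$, so that $0<\wt(c_g)\le q^{\delta(\alpha')}$. By induction, $g$ agrees on $\Omega'_H$ with a Schubert decomposable form $g_0=\lambda_1\wedge\dots\wedge\lambda_{\ell-1}$ on $H$.

Extend $\lambda_1,\dots,\lambda_{\ell-1}$ to $V$, let $\lambda$ be the linear form with kernel $H$ and $\lambda(e)=1$, and put
$$
h=\lambda_1\wedge\dots\wedge\lambda_{\ell-1}\wedge\lambda.
$$
Then $h$ vanishes on $\Omega''_H$, and $h(N,e+y)=g_0(N)=g(N)$ for $N\in\Omega'_H$ and $y\in H$. Comparing with \eqref{eq:factor} gives $c_h=c_f$.

Finally, $V_h=H_{g_0}$. The indices $p_1,\dots,p_u$ also end blocks of $\alpha'$, so $\dim(V_h\cap A_p)=\alpha_p-p$ for each of them. The condition for $p=\ell$ holds because $A_\ell=V$. Thus $h$ is Schubert decomposable.
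\end{proof}

Theorem~\ref{thm:main} contains \cite[Conj.~5.6]{GS} and \cite[Thm.~3.4]{KS}, as well as the minimum distance theorems of Nogin and Xiang.

\section{The Second Minimum Weight Codewords of $C(\ell,m)$}

In this section $2\le\ell\le m-2$ and $\delta=\ell(m-\ell)$. We write $\wt(f)$ for the weight of a form on the full Grassmannian of the space on which it is defined. Call $f\in\bmlV$ \emph{special} if
$$
f=v_1\wedge\dots\wedge v_{m-\ell-2}\wedge(w_1\wedge w_2+w_3\wedge w_4),
$$
where the $m-\ell+2$ vectors $v_i,w_j$ are linearly independent. Equivalently, $f$ is a sum of two decomposable elements whose annihilators meet in dimension $m-\ell-2$.

Let $H$ be a hyperplane, let $e\notin H$, and let $\lambda$ be the linear form with kernel $H$ and $\lambda(e)=1$. Put $h=f|_H$ and $g=f(\cdot,\dots,\cdot,e)|_H$. If $h$ and $g$ are extended to $V$ by projecting along $e$, then $f=h+g\wedge\lambda$ as alternating forms. Here $k=0$ and every subspace is admissible, so \eqref{eq:count} becomes
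\begin{equation}\label{eq:grass}
\wt(f)=q^\ell\wt(h)+q^{m-\ell}\,|Z_H|,
\end{equation}
where $Z_H=\{N\in G(\ell-1,H):h(N,\cdot)=0,\ g(N)\ne0\}$.

\begin{lemma}\label{lem:theta}
Suppose that $h$ is decomposable, with annihilator $K\subset H$. Let $\Omega_\theta$ be the Schubert variety $\{N\in G(\ell-1,H):N\cap K\ne0\}$, whose dimension sequence is $\theta=(m-\ell-1,m-\ell+2,\dots,m-1)$. Then $Z_H$ is the support of $g$ on $\Omega_\theta$, and
$$
\wt(f)=q^\delta+q^{\delta-2}\cdot\frac{|Z_H|}{q^{\delta(\theta)}}.
$$
\end{lemma}

\begin{proof}
Since $h$ is the pull-back of a nonzero $\ell$-form on the $\ell$-dimensional space $H/K$, we have $h(N,\cdot)=0$ exactly when $N\cap K\ne0$. The formula follows from \eqref{eq:grass}, because $\wt(h)=q^{\delta-\ell}$ by Lemma~\ref{lem:easy} and $\delta(\theta)=\delta-(m-\ell)-2$.
\end{proof}

Note that a decomposable $(\ell-1)$-form $g_0$ on $H$ is Schubert decomposable for $\Omega_\theta$ exactly when $\dim(H_{g_0}\cap K)=m-\ell-2$. In the next theorem, the weight is due to \cite{DD} and the classification to \cite{KS}. Both papers make use of a Schubert variety of this kind.

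\begin{theorem}
A special $f$ has weight $q^\delta+q^{\delta-2}$. Any other $f\in\bmlV$ that is neither zero nor decomposable has larger weight.
\end{theorem}

\begin{proof}
Let $f=f_1+f_2$ be special, where $f_1,f_2$ are decomposable and their annihilators $K_1,K_2$ meet in dimension $m-\ell-2$. Choose $e\in K_1\setminus K_2$ and a hyperplane $H\supseteq K_2$ with $e\notin H$. Then $h=f_1|_H$ is decomposable with annihilator $K=K_1\cap H$, and $g=f_2(\cdot,\dots,\cdot,e)|_H$ is decomposable with annihilator $K_2$. Since $K\cap K_2=K_1\cap K_2$, the form $g$ is Schubert decomposable for $\Omega_\theta$. Lemmas~\ref{lem:easy} and~\ref{lem:theta} give $\wt(f)=q^\delta+q^{\delta-2}$.

Conversely, suppose that $f$ is neither zero nor decomposable and that $\wt(f)\le q^\delta+q^{\delta-2}$. We show by induction on $m$ that $f$ is special. Take $H$ as in Lemma~\ref{lem:strict}. Then $Z_H\ne\emptyset$ by \eqref{eq:grass}, and $\wt(h)<q^{\delta-\ell}+q^{\delta-\ell-2}$. So $h$ is zero or decomposable: this is automatic if $\ell=m-2$, and follows by induction otherwise.

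If $h=0$, then $f=g\wedge\lambda$ and $\wt(f)=q^{m-\ell}\wt(g)$. The form $g$ is neither zero nor decomposable, so $\ell\ge3$ and, by induction, $g=g_1+g_2$ is special. Since $g_i\wedge\lambda$ is decomposable with annihilator $H_{g_i}$, the form $f$ is special too.

If $h$ is decomposable with annihilator $K$, Lemma~\ref{lem:theta} gives $0<|Z_H|\le q^{\delta(\theta)}$. By Theorem~\ref{thm:main}, $g$ agrees on $\Omega_\theta$ with a Schubert decomposable form $g_0$. Then $g-g_0$ vanishes whenever one of its arguments lies in $K$, so it comes from an $(\ell-1)$-form on $H/K$. As $\dim H/K=\ell$, it equals $h(\cdot,\dots,\cdot,v)$ for some $v\in H$. Replacing $e$ by $e-v$, we may assume that $g=g_0$. Now $f=h+g_0\wedge\lambda$ is a sum of two decomposable forms with annihilators $K\oplus\langle e\rangle$ and $H_{g_0}$. These meet in $K\cap H_{g_0}$, which has dimension $m-\ell-2$. Hence $f$ is special.
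\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen}
H.~Chen, \emph{On the minimum distance of Schubert codes}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1535--1538.

\bibitem{DD}
M.~Datta and T.~Dutta, \emph{The second minimum weight of Grassmann codes}, arXiv:2508.18844.

\bibitem{DDJ}
M.~Datta, T.~Dutta and T.~Johnsen, \emph{Towards the characterization of minimum weight codewords of Schubert codes}, arXiv:2603.14247.

\bibitem{GL}
S.~R. Ghorpade and G.~Lachaud, \emph{Higher weights of Grassmann codes}, in: Coding Theory, Cryptography and Related Areas (Guanajuato, 1998), Springer, Berlin, 2000, 122--131.

\bibitem{GS}
S.~R. Ghorpade and P.~Singh, \emph{Minimum distance and the minimum weight codewords of Schubert codes}, Finite Fields Appl. \textbf{49} (2018), 1--28.

\bibitem{GV}
L.~Guerra and R.~Vincenti, \emph{On the linear codes arising from Schubert varieties}, Des. Codes Cryptogr. \textbf{33} (2004), 173--180.

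\bibitem{KS}
M.~Khaneja and P.~Singh, \emph{Minimum Schubert codewords and second-minimum Grassmann codewords}, arXiv:2609.04916.

\bibitem{Nogin}
D.~Yu. Nogin, \emph{Codes associated to Grassmannians}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin, 1996, 145--154.

\bibitem{Ryan}
C.~T. Ryan, \emph{An application of Grassmannian varieties to coding theory}, Congr. Numer. \textbf{57} (1987), 257--271.

\bibitem{RR}
C.~T. Ryan and K.~M. Ryan, \emph{The minimum weight of the Grassmann codes $C(k,n)$}, Discrete Appl. Math. \textbf{28} (1990), 149--156.

\bibitem{Xiang}
X.~Xiang, \emph{On the minimum distance conjecture for Schubert codes}, IEEE Trans. Inform. Theory \textbf{54} (2008), 486--488.

\end{thebibliography}

\end{document}
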